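\documentclass[10pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\Sp{\operatorname{Sp}}
\def\Ker{\operatorname{Ker}}
\def\Z{\mathbf{Z}}
\def\M{\mathcal{M}_{g,1}}

\begin{document}
\title{A short computation of the abelianization\\ of the level 2 mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sato's theorem on the abelianization of the level 2 mapping class group of a surface of genus $g\ge3$ with one boundary component, including its module structure. The upper and the lower bound are both read off from the two non-braid relations of Matsumoto's presentation.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $g\ge3$, and let $\Sigma_{g,1}$ be a compact connected oriented surface of genus $g$ with one boundary component. Its mapping class group $\M$ acts on $V:=H_1(\Sigma_{g,1};\Z_2)$ and preserves the intersection form $x\cdot y$. Here $\Z_d=\Z/d\Z$. The kernel $\M[2]$ of the resulting surjection $\M\to\Sp(V)$ is the level 2 mapping class group. Conjugation makes $H_1(\M[2];\Z)$ an $\M$-module. Sato \cite{Sato} determined this module, and the purpose of this paper is to give a simpler proof of his result.

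Sato bounds the order of $H_1(\M[2];\Z)$ from both sides. His upper bound combines Johnson's computation of the abelianization of the Torelli group \cite{Johnson} with the abelianization of the level 2 subgroup of $\Sp(2g;\Z)$. His lower bound comes from $\Z_8$-valued homomorphisms, defined by Rochlin invariants of mapping tori and evaluated through Brown invariants of pin$^-$ surfaces. Putman \cite{Putman} built on this work to treat, in large genus, the levels not divisible by 4. Lewis \cite{Lewis1} reconstructed Sato's homomorphisms from surgery diagrams, with Kirby calculus in place of Rochlin's theorem, and described their image by polynomial algebras \cite{Lewis2}. Recently, Brendle, Margalit and Putman \cite{BMP} found a new proof of Johnson's theorem, which relies on a computer calculation in genus 3.

Our proof involves no 3- or 4-manifolds, no spin structures, and no homology of the Torelli group or of a congruence subgroup of $\Sp(2g;\Z)$. We quote two theorems on mapping class groups: Matsumoto's presentation (Theorem \ref{Matsumoto}), and Humphries' theorem that squares of Dehn twists generate $\M[2]$ (Theorem \ref{Humphries}), which Sato also uses. The rest is linear algebra over $\Z_2$ and elementary facts on root systems.

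The plan is as follows. In Section \ref{ring}, we write Sato's module as $R/(\Z+J^4)$, where $J$ is an ideal in a twisted group ring $R$ of $V$. We show that $J^4$ is spanned by signed sums over subspaces of dimensions 4 and 6. In Section \ref{hom}, we find that Matsumoto's two relations give exactly these sums when their roots are reduced modulo 2. This yields a homomorphism $\beta:\M[2]\to R/(\Z+J^5)$. In Section \ref{proof}, the same two relations yield a surjection $\Phi:R/(\Z+J^4)\to H_1(\M[2];\Z)$. The composite $\beta\Phi$ is multiplication by 2, which is injective.

To state the theorem, let $\Z_8[V]$ be the free $\Z_8$-module on symbols $[x]$, $x\in V$, with the permutation action of $\M$. For $x_1,\dots,x_n\in V$, put
\[
\Delta_0^n(x_1,\dots,x_n):=\sum_{\emptyset\ne S\subset\{1,\dots,n\}}(-1)^{I(S)}\Bigl[\sum_{i\in S}x_i\Bigr],
\qquad I(S):=\sum_{i,j\in S,\ i<j}x_i\cdot x_j .
\]
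We write $t_C$ for the Dehn twist along a simple closed curve $C$, and $\overline C\in V$ for the class of $C$.

\begin{theorem}[Sato {\cite[Theorem 1.2]{Sato}}]\label{main}
Let $g\ge3$, and let $L_{g,1}\subset\Z_8[V]$ be the submodule generated by
\[
[0],\quad 4\Delta_0^2(x_1,x_2),\quad 2\Delta_0^3(x_1,x_2,x_3),\quad \Delta_0^n(x_1,\dots,x_n)\ \ (n\ge4),
\]
for all $x_i\in V$. There is an isomorphism of $\M$-modules
\[
\Z_8[V]/L_{g,1}\cong H_1(\M[2];\Z)
\]
which sends $[\overline C]$ to the class of $t_C^2$ for every non-separating curve $C$. As an abelian group,
\[
H_1(\M[2];\Z)\cong\Z_8^{2g}\oplus\Z_4^{\binom{2g}{2}}\oplus\Z_2^{\binom{2g}{3}}.
\]
\end{theorem}

In the preprint \cite{Sato}, the range of $n$ is misprinted as $n\ge3$. That would make the generators $2\Delta_0^3$ redundant and give a group of exponent 4, contrary to the computation in Section 4.3 there. We do not discuss Sato's further results on closed surfaces and odd levels.

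Several ingredients come from earlier work. The map $\Phi$ and the statement of Lemma \ref{orbit} are Sato's; we prove the lemma again. The ring $R$ is an integral analogue of Johnson's ring of Boolean polynomials \cite{JohnsonBC}, and is related to the algebras in \cite{Lewis2}. The root-counting cocycle behind $\beta$, and formula (\ref{square}), go back to Tits' description of the abelianization of a pure Artin group \cite{Tits}. The idea of using this cocycle was suggested by the Reshetikhin--Turaev representation at $r=4$, which Wright \cite{Wright} related to the Birman--Craggs homomorphisms.

\section{A twisted group ring}\label{ring}

\subsection{The module $\Z_8[V]/L_{g,1}$}

Let $R$ be the free abelian group on the symbols $[x]$, $x\in V$, with the product
\[
[x][y]:=(-1)^{x\cdot y}[x+y].
\]
It is a commutative ring with unit $1=[0]$, in which $[x]^2=1$. The group $\Sp(V)$ acts on it by ring automorphisms. Put $v_x:=1+[x]$. Then $v_0=2$, $v_x^2=2v_x$, and
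\begin{equation}\label{product}
v_{x_1}\cdots v_{x_n}=1+\Delta_0^n(x_1,\dots,x_n),
\end{equation}
where $\Delta_0^n$ is read with integer coefficients.

Throughout, \emph{spanned} means generated as an abelian group. Let $J$ be the kernel of the ring homomorphism $R\to\Z_2$, $[x]\mapsto1$. It is spanned by the $v_x$, so $J^n$ is spanned by the products (\ref{product}). Define the $\Sp(V)$-modules
\[
Q_n:=R/(\Z+J^n).
\]

\begin{lemma}\label{Q}
We have $\Z_8[V]/L_{g,1}=Q_4\cong\Z_8^{2g}\oplus\Z_4^{\binom{2g}{2}}\oplus\Z_2^{\binom{2g}{3}}$. Multiplication by $2$ induces an injection $Q_4\to Q_5$.
\end{lemma}

\begin{proof}
By (\ref{product}), the preimage of $L_{g,1}$ in $R$ is spanned by $1$, the elements $8v_x$, $4v_xv_y$, $2v_xv_yv_z$, and the products of four or more $v_x$. Since $2\in J$, this preimage is $\Z+J^4$.

Choose a basis $x_1,\dots,x_{2g}$ of $V$. For $S\subset\{1,\dots,2g\}$, the monomials $\prod_{i\in S}[x_i]$ are the standard basis of $R$ up to sign. Hence the $v_S:=\prod_{i\in S}v_{x_i}$ also form a basis. It follows that the ideal $J$ is generated by $2$ and the $v_{x_i}$, and that $J^n$ is spanned by the monomials of degree at least $n$ in these generators. Because $v_x^2=2v_x$, a monomial of degree $m$ has the form $2^{m-|S|}v_S$. So the elements $2^{\max(n-|S|,0)}v_S$ form a basis of $J^n$, and
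\[
Q_n=\bigoplus_{1\le|S|<n}\Z_{2^{n-|S|}}\,v_S .
\]
The remaining assertions follow summand by summand.
\end{proof}

\subsection{Generators of $J^4$}

By a \emph{quadratic subspace} we mean a pair $(U,q)$, where $U\subset V$ is a symplectic (that is, nondegenerate) subspace and $q:U\to\Z_2$ satisfies $q(x+y)=q(x)+q(y)+x\cdot y$. It is \emph{even} or \emph{odd} according as its Arf invariant is 0 or 1. We use the following standard facts. The Arf invariant is additive under orthogonal sums. If $\dim U=2h$, then $\sum_{x\in U}(-1)^{q(x)}$ equals $2^h$ for even $q$ and $-2^h$ for odd $q$. The dimension and the Arf invariant classify quadratic forms, so $\Sp(V)$ is transitive on the odd quadratic subspaces of each dimension.

Define
\[
D(U,q):=\sum_{x\in U}(-1)^{q(x)}[x]\in R.
\]
The map $x\mapsto(-1)^{q(x)}[x]$ is a homomorphism from $U$ to the units of $R$. Hence, for any basis $\{y_i\}$ of $U$,
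\begin{equation}\label{factor}
D(U,q)=\prod_i\bigl(1+(-1)^{q(y_i)}[y_i]\bigr)\in J^{\dim U}.
\end{equation}
In particular, $D$ takes orthogonal sums to products. For even planes, the elements $D$ are exactly the products $v_av_b$ with $a\cdot b=1$. A symplectic plane $W=\langle a,b\rangle$ carries a unique odd form, and we denote the corresponding element by
\[
D_W:=(1-[a])(1-[b]).
\]

The goal of this subsection is:

\begin{proposition}\label{span}
For $g\ge3$, the ideal $J^4$ is spanned by the elements $D(U,q)$ with $(U,q)$ odd of dimension $4$ or $6$.
\end{proposition}

We need two lemmas on $J^2$.

\begin{lemma}\label{even}
Let $U\subset V$ be a symplectic subspace with $\dim U\ge4$. Let $N$ be the span of the $D(U',q)$, where $U'\subset U$ and $(U',q)$ is even of dimension $2$ or $4$. Then $v_av_b\in N$ for all $a,b\in U$.
\end{lemma}

\begin{proof}
All congruences are modulo $N$, and all vectors lie in $U$. If $a\cdot b=1$, then $v_av_b\in N$ by definition. As $v_av_b=v_a+v_b-v_{a+b}$, we get
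\begin{equation}\label{additive}
v_a+v_b\equiv v_{a+b}\qquad(a\cdot b=1).
\end{equation}
Adding (\ref{additive}) for the pairs $(a,b)$ and $(a,a+b)$ shows that $2v_a\equiv0$ for every $a\ne0$.

Next, let $a,b$ be linearly independent with $a\cdot b=0$. Choose an even $(U',q)$ of dimension 4 with $P:=\langle a,b\rangle\subset U'\subset U$. Then
\[
0\equiv D(U',q)=\sum_{x\in U'}(-1)^{q(x)}v_x-4\equiv\sum_{x\in U'}v_x-4.
\]
Consider a coset $y+P\ne P$ in $U'$. Since $P$ is Lagrangian in $U'$, some $p\in P$ has $y\cdot p=1$. The coset consists of two pairs $\{z,z+p\}$ with $z\cdot(z+p)=1$. By (\ref{additive}), it contributes $2v_p\equiv0$ to the last sum. Therefore
\[
0\equiv\sum_{x\in P}v_x-4=\sum_{x\in P}[x]=v_av_b.
\]
Doubling this congruence gives $0\equiv2v_0-8=-4$. This settles the dependent pairs too, since $v_av_a=v_0v_a=2v_a$ and $2v_0=4$.
\end{proof}

\begin{lemma}\label{odd}
The ideal $K\subset R$ generated by the elements $D_W$ contains $J^2$.
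\end{lemma}

\begin{proof}
Let $x\ne0$. Whenever $x\cdot z=1$, we have $(1-[x])[z]\equiv1-[x]$ modulo $K$. Fix one such $z$, and choose $c,d\in\langle x,z\rangle^\perp$ with $c\cdot d=1$. The congruence applies to each of the four factors in
\[
[z][z+c][z+d][z+c+d]=[c][d][c+d]=-1.
\]
Hence $2(1-[x])\in K$. For $a\cdot b=1$, it follows that
\[
v_av_b=2(1-[a+b])-D_{\langle a,b\rangle}\in K.
\]
An even form of dimension 4 is an orthogonal sum of two even planes, so its element $D$ lies in $K$ as well. Now apply Lemma \ref{even} with $U=V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{span}]
The given elements lie in $J^4$ by (\ref{factor}). Conversely, Lemma \ref{odd} gives $J^4\subset\sum_W D_WJ^2$. Fix $W$, and write $x\in V$ as $w+a$ with $w\in W$ and $a\in W^\perp$. Since $D_W[w]=\pm D_W$, the product $D_Wv_x=D_W(1\pm[a])$ equals $D_Wv_a$ or $D_W(v_0-v_a)$. Thus $D_WJ^2$ is spanned by the $D_Wv_av_b$ with $a,b\in W^\perp$.

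As $\dim W^\perp=2g-2\ge4$, Lemma \ref{even} expresses these as integral combinations of products $D_WD(U',q)$, where $U'\subset W^\perp$ and $(U',q)$ is even of dimension 2 or 4. Such a product is the element $D$ of an odd form on $W\oplus U'$.
\end{proof}

\section{A homomorphism on the level 2 mapping class group}\label{hom}

\subsection{Matsumoto's presentation}

Let $C_0,\dots,C_{2g}\subset\Sigma_{g,1}$ be the curves of the standard Humphries generating set. Two of them meet transversely in one point if their indices are adjacent in the following graph, and are disjoint otherwise.
\[
\begin{array}{ccccccccccccccc}
1&-&2&-&3&-&4&-&5&-&6&-&\cdots&-&2g\\
 & & & & & &|\\
 & & & & & &0
\end{array}
\]
Put $t_i:=t_{C_i}$ and $c_i:=\overline{C_i}$. The twist $t_i$ acts on $V$ by the transvection $T_i:=T_{c_i}$, where $T_y(x)=x+(y\cdot x)y$. The classes $c_1,\dots,c_{2g}$ form a basis of $V$, and $c_0+c_1+c_3$ is orthogonal to all of them. So $c_0+c_1+c_3=0$.

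Let $\mathcal A$ be the Artin group of the graph. It has generators $s_0,\dots,s_{2g}$, with $s_is_js_i=s_js_is_j$ for adjacent $i,j$ and $s_is_j=s_js_i$ otherwise. Suppose that a set $X$ of vertices spans a Dynkin diagram of finite type. Its \emph{fundamental element} is
\[
\delta_X:=s_{i_1}\cdots s_{i_m}\in\mathcal A,
\]
where $(i_1,\dots,i_m)$ is a reduced word for the longest element $w_0$ of the Weyl group. It does not depend on the reduced word. We use the four sets
\begin{align*}
X_2&=\{0,1,2,3,4\}\quad(\text{type }A_5),& Y_2&=X_2-\{1\}\quad(\text{type }A_4),\\
X_3&=\{0,1,\dots,6\}\quad(\text{type }E_7),& Y_3&=X_3-\{1\}\quad(\text{type }E_6).
\end{align*}

\begin{theorem}[Matsumoto \cite{Matsumoto}; see also {\cite[Theorem 2.13]{LP}}]\label{Matsumoto}
For $g\ge3$, the map $s_i\mapsto t_i$ identifies $\M$ with the quotient of $\mathcal A$ by the two relations
\[
\delta_{X_2}^2=\delta_{Y_2}^4,\qquad \delta_{X_3}=\delta_{Y_3}^2 .
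\]
\end{theorem}

This is a reformulation of Wajnryb's presentation, for which see \cite{Wajnryb}.

\subsection{Roots modulo 2}

For $X$ as above, let $\Lambda_X$ be the root lattice, with simple roots $\alpha_i$ of norm $(\alpha_i,\alpha_i)=2$ and simple reflections $r_i$, $i\in X$. Define a homomorphism $\Lambda_X\to V$, $\lambda\mapsto\bar\lambda$, by $\bar\alpha_i=c_i$. Then $(\lambda,\mu)\equiv\bar\lambda\cdot\bar\mu \pmod 2$, and so $\overline{r_i\lambda}=T_i\bar\lambda$. Put
\[
\rho_X:=\sum_{\alpha>0}[\bar\alpha]\in R,
\]
where the sum runs over the positive roots of $X$. For a reduced word $(i_1,\dots,i_m)$ of $w_0$, the roots $r_{i_1}\cdots r_{i_{k-1}}\alpha_{i_k}$, $1\le k\le m$, list each positive root exactly once \cite[Ch.~VI, \S1.6]{Bourbaki}. Hence
\begin{equation}\label{rho}
\rho_X=\sum_{k=1}^m[T_{i_1}\cdots T_{i_{k-1}}c_{i_k}].
\end{equation}

The next lemma is the link between Theorem \ref{Matsumoto} and Proposition \ref{span}. The descriptions of roots modulo 2 in its proof are classical.

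\begin{lemma}\label{roots}
For $h=2,3$, there is an odd quadratic subspace $(U_h,q_h)$ of dimension $2h$ such that
\[
\rho_{X_h}-2\rho_{Y_h}=D(U_h,q_h)-1.
\]
\end{lemma}

\begin{proof}
The Cartan matrices of $A_4$ and $E_6$ have the odd determinants 5 and 3. So the $c_i$, $i\in Y_h$, form a basis of a symplectic subspace $U_h$. It carries the quadratic form $q_h(\bar\lambda):=(\lambda,\lambda)/2 \bmod 2$, for $\lambda\in\Lambda_{Y_h}$.

Write $\Lambda=\Lambda_{X_h}$ and $\nu=\alpha_0+\alpha_1+\alpha_3$. Since $\bar\nu=0$, the lattice $\Lambda$ maps onto $U_h$ with kernel $2\Lambda\cup(\nu+2\Lambda)$. We have $(\nu,\nu)=6$, and $(\nu,\lambda)$ and $(\lambda,\lambda)$ are even for all $\lambda\in\Lambda$. Thus every vector in the kernel has norm 0 or 6 modulo 8. On the other hand, a root has norm 2, and for distinct positive roots $\alpha,\alpha'$, one of $\alpha\pm\alpha'$ has norm 2 or 4. Therefore the positive roots of $X_h$ map injectively to $U_h-\{0\}$. There are 15 of them for $h=2$ and 63 for $h=3$, so this map is a bijection.

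The positive roots of $Y_h$ map into $q_h^{-1}(1)$. Their number is 10 or 36, that is, $2^{h-1}(2^h+1)$. A quadratic form takes the value 1 exactly this many times if it is odd, and fewer times if it is even. Hence $q_h$ is odd, and
\[
\rho_{X_h}-2\rho_{Y_h}=\sum_{x\in U_h-\{0\}}[x]-2\sum_{q_h(x)=1}[x]=D(U_h,q_h)-1.\qedhere
\]
\end{proof}

\subsection{The homomorphism $\beta$}

\begin{proposition}\label{beta}
There is a homomorphism $\beta:\M[2]\to Q_5$ with $\beta(t_C^2)=2[\overline C]$ for every non-separating simple closed curve $C$.
\end{proposition}

\begin{proof}
Consider the group $R\rtimes\Sp(V)$, with product $(u,T)(u',T')=(u+Tu',TT')$. The elements $([c_i],T_i)$ satisfy the relations of $\mathcal A$. Indeed, for adjacent $i,j$, both sides of the braid relation have first component $[c_i]+[c_i+c_j]+[c_j]$. For non-adjacent $i,j$, both sides of the commutation relation have first component $[c_i]+[c_j]$. We obtain a homomorphism $\mathcal A\to R\rtimes\Sp(V)$. Denote its first component by $b$.

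By (\ref{rho}), we have $b(\delta_X)=\rho_X$. The action of $\delta_X$ fixes $\rho_X$, because $w_0$ permutes the positive roots up to sign. So $b(\delta_X^k)=k\rho_X$. Lemma \ref{roots} and (\ref{factor}) now give
\begin{align*}
b(\delta_{X_2}^2)-b(\delta_{Y_2}^4)&=2D(U_2,q_2)-2\in\Z+J^5,\\
b(\delta_{X_3})-b(\delta_{Y_3}^2)&=D(U_3,q_3)-1\in\Z+J^5.
\end{align*}
By Theorem \ref{Matsumoto}, we get a homomorphism $\M\to Q_5\rtimes\Sp(V)$ whose second component is the action on $V$. It restricts to a homomorphism $\beta:\M[2]\to Q_5$ with $\beta(f\varphi f^{-1})=f_*\beta(\varphi)$ for $f\in\M$. Finally, $\beta(t_1^2)=2[c_1]$, and every non-separating curve is $f(C_1)$ for some $f\in\M$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The surjection $\Phi:R\to H_1(\M[2];\Z)$}

\begin{theorem}[Humphries {\cite[Proposition 2.1]{Humphries}}]\label{Humphries}
For $g\ge3$, the group $\M[2]$ is generated by the squares of Dehn twists along non-separating simple closed curves.
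\end{theorem}

On a connected surface, every mod 2 homology class is represented by a simple closed curve: take an embedded multicurve and join its components by bands. In particular, every nonzero $x\in V$ is the class of a non-separating curve.

\begin{lemma}\label{orbit}
If $C$ and $C'$ are non-separating simple closed curves with $\overline C=\overline{C'}$, then $t_C^2$ and $t_{C'}^2$ are conjugate in $\M[2]$.
\end{lemma}

\begin{proof}
Put $x=\overline C$, and choose $f\in\M$ with $f(C)=C'$. Then $f_*$ fixes $x$. We claim that $f_*$ is a product of transvections $T_y$ with $y\in x^\perp$. Choose $z$ with $x\cdot z=1$, and put $z'=f_*z$. After composing with $T_x$ if necessary, we may assume $z\cdot z'=1$. Then $z+z'\in x^\perp$, and $T_{z+z'}$ sends $z'$ to $z$. So we may assume that $f_*$ fixes both $x$ and $z$. It then lies in $\Sp(\langle x,z\rangle^\perp)$, which is generated by transvections. This proves the claim.

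Every $y\in x^\perp$ is represented by a simple closed curve in the connected surface $\Sigma_{g,1}-C$. Hence there is a product $f'$ of twists along curves disjoint from $C$ with $f'_*=f_*$. The element $f{f'}^{-1}\in\M[2]$ takes $C$ to $C'$.
\end{proof}

We can therefore define an additive map
\[
\Phi:R\to H_1(\M[2];\Z)
\]
by sending $[0]$ to $0$, and $[\overline C]$ to the class of $t_C^2$ for non-separating $C$. It is $\M$-equivariant since $ft_Cf^{-1}=t_{f(C)}$, and it is surjective by Theorem \ref{Humphries}.

\subsection{The kernel of $\Phi$}

\begin{lemma}\label{upper}
$\Z+J^4\subset\Ker\Phi$.
\end{lemma}

\begin{proof}
We denote the image of $\delta_X$ in $\M$ by the same symbol. Let $(i_1,\dots,i_m)$ be a reduced word for $w_0$, and put $p_k=t_{i_1}\cdots t_{i_{k-1}}$. Since $w_0$ is an involution, the reversed word also represents it. Hence
\begin{equation}\label{square}
\delta_X^2=t_{i_1}\cdots t_{i_m}\,t_{i_m}\cdots t_{i_1}
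=(p_mt_{i_m}^2p_m^{-1})\cdots(p_2t_{i_2}^2p_2^{-1})(p_1t_{i_1}^2p_1^{-1}).
\end{equation}
So $\delta_X^2$ lies in $\M[2]$, and by (\ref{rho}) its homology class is $\Phi(\rho_X)$.

By Theorem \ref{Matsumoto}, the relation $\delta_{X_h}^2=(\delta_{Y_h}^2)^2$ holds for both $h=2$ and $h=3$. Thus $\Phi(\rho_{X_h}-2\rho_{Y_h})=0$. As $\Phi(1)=0$, Lemma \ref{roots} gives $\Phi(D(U_h,q_h))=0$. By equivariance and transitivity, $\Phi$ kills $D(U,q)$ for every odd $(U,q)$ of dimension 4 or 6. These elements span $J^4$ by Proposition \ref{span}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{upper}, $\Phi$ induces an equivariant surjection $Q_4\to H_1(\M[2];\Z)$. By Proposition \ref{beta}, the composite
\[
Q_4\xrightarrow{\ \Phi\ }H_1(\M[2];\Z)\xrightarrow{\ \beta\ }Q_5
\]
is multiplication by 2, which is injective by Lemma \ref{Q}. So $\Phi$ induces an isomorphism. The same lemma identifies $Q_4$ with $\Z_8[V]/L_{g,1}$ and gives its structure as an abelian group.
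\end{proof}

\begin{remark}\rm
Sato's $\Z_8$-valued homomorphisms can be recovered as follows. A quadratic form $q$ on $V$ defines a ring homomorphism $\chi_q:R\to\Z$, $[y]\mapsto(-1)^{q(y)}$, with $\chi_q(J^4)\subset16\Z$. For $x\in V$, put $q'(y)=q(y)+x\cdot y$. Then $(\chi_q-\chi_{q'})/2$ induces a homomorphism $Q_4\to\Z_8$. The corresponding homomorphism on $\M[2]$ sends $t_C^2$ to $(-1)^{q(\overline C)}$ if $x\cdot\overline C=1$, and to $0$ otherwise. These are the values that Sato computes from Rochlin invariants in \cite[Section 3.6]{Sato}.
\end{remark}

\end{document}
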